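\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\q{\mathfrak q}
\def\GL{{\rm GL}}
\def\Ad{{\rm Ad}}
\def\Sym{{\rm Sym}}
\def\tr{{\rm tr}\,}
\def\Fr{{\rm Fr}}
\def\ud{\overline{d}}
\def\ld{\underline{d}}

\begin{document}

\title[Serre's lacunarity question for induced representations]{On Serre's Lacunarity Question for GL(3) and for Induced Representations of GL($n$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre asked whether the places at which the Hecke eigenvalue of a cuspidal automorphic representation for GL($n$) vanishes always have density at most $1-1/n^2$. We prove this bound, for every $n$ and over every number field, for the representations that are induced along a tower of cyclic extensions from GL($d$) with $d\le 3$. We also prove it for orthogonal representations and symmetric cubes for GL(4), and for tensor products for GL(6). The bound holds for upper natural density and is attained in every degree. For GL(3), we show that more than half of the Hecke eigenvalues vanish only if there is a self-twist, and in that case we compute the density.
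\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$, and write $\mathcal{A}_0(\GL_n(\A_F))$ for the set of unitary cuspidal automorphic representations of $\GL_n(\A_F)$. We call $n$ the \textit{degree} of such a representation $\pi$. If $\pi$ is unramified at a finite place $v$, then $A_v(\pi)$ denotes its Satake class and $a_v(\pi)=\tr A_v(\pi)$ its Hecke eigenvalue. The unramified places fall into the two sets
\begin{align*}
Z(\pi)=\{v \mid a_v(\pi)=0\}, \qquad S(\pi)=\{v\mid a_v(\pi)\neq 0\}.
\end{align*}
We write $\ud$ and $\ld$ for upper and lower natural density, so that $\ud(Z(\pi))=1-\ld(S(\pi))$. Our subject is the following problem from Section 6 of~\cite{Se81}, which we state for upper density.

\begin{question}[Serre]\label{qu}
Does every $\pi\in\mathcal{A}_0(\GL_n(\A_F))$ satisfy $\ud(Z(\pi))\le 1-1/n^2$?
\end{question}

Serre proved the corresponding bound for $\ell$-adic Galois representations. This settles the question whenever a Galois representation is attached to $\pi$, for instance when $\pi$ is regular algebraic and $F$ is totally real or CM~\cite{HLTT16,Sc15}. Walji~\cite{Wa14}, working with Dirichlet density, obtained the bound for $n=2$, for essentially self-dual $\pi$ with $n=3$, and for any $\pi$ that satisfies the Ramanujan conjecture. In the first two cases his main tool is the fourth moment of $|a_v(\pi)|$, which is available once the adjoint lift of $\pi$ is known to be automorphic (see also~\cite{Wa19}).

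The adjoint lift for GL(3) has since been constructed by Gan~\cite{Ga25} and Gan--Shin--Takanashi~\cite{GST26}, which brings all of degree three within reach of Walji's method. Our main aim is to go beyond this, to representations of arbitrarily large degree for which we use neither the Ramanujan conjecture nor a fourth moment.

Call $E/F$ a \textit{cyclic tower} if it is obtained by a finite (possibly empty) sequence of cyclic extensions. Every solvable Galois extension is a cyclic tower, but a cyclic tower need not be Galois. Base change and automorphic induction exist along cyclic towers by Arthur--Clozel~\cite{AC89}. We say that $\pi$ is \textit{induced} from $\sigma\in\mathcal{A}_0(\GL_d(\A_E))$ if $L_v(s,\pi)=\prod_{w\mid v}L_w(s,\sigma)$ for almost all $v$; then $n=d[E:F]$. We say that $\pi$ is of \textit{solvable type} if its base change to some cyclic tower is an isobaric sum of unitary Hecke characters. A \textit{self-twist} of $\pi$ is a Hecke character $\chi\ne1$ with $\pi\simeq\pi\otimes\chi$.

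\begin{theorem}\label{main}
Let $F$ be any number field, and suppose that $\pi\in\mathcal{A}_0(\GL_n(\A_F))$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The degree $n$ is arbitrary, and $\pi$ is induced along a cyclic tower from a cuspidal representation of degree at most three.
\item[(b)] We have $n=4$, and $\pi$ is essentially self-dual and not a transfer from ${\rm GSp}(4)$, or $\pi$ is a twist of a symmetric cube lift from $\GL(2)$.
\item[(c)] We have $n=6$, and $\pi$ is a tensor product lift from $\GL(2)\times\GL(3)$.
\end{enumerate}
Then
\begin{align*}
\ud(Z(\pi))\le 1-\frac{1}{n^2}.
\end{align*}
If $\pi$ is not of solvable type, then $\ud(Z(\pi))\le 1-36/(25n^2)$.
\end{theorem}

Case (a) includes every $\pi$ with $n\le3$, and every $\pi$ of degree $4$, $6$ or $9$ that has a self-twist. For each $n$ and each $F$ it contains a representation with $\ud(Z(\pi))=1-1/n^2$. Upper natural density is at least as large as upper Dirichlet density, so the theorem contains Theorem~1.2 of~\cite{Wa14}.

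\begin{remark}
We do not answer Question~\ref{qu} for all $\pi$. In degree four, the representations left untreated are those without a self-twist that either are not essentially self-dual, or come from ${\rm GSp}(4)$ without being twisted symmetric cubes. Section~\ref{sex} describes the obstacle to going further.
\end{remark}

The heart of the paper is the following result.

\begin{theorem}\label{ind}
Let $E/F$ be a cyclic tower and let $d\in\{2,3\}$. Suppose that $\pi\in\mathcal{A}_0(\GL_n(\A_F))$ is induced from some $\sigma\in\mathcal{A}_0(\GL_d(\A_E))$ that is not of solvable type. Then $\ld(S(\pi))\ge c/n^2$, where
\begin{align*}
c=\begin{cases}
6-2\sqrt5=1.52\ldots & \text{if } d=2,\\
36/25=1.44 & \text{if } d=3 \text{ and } \sigma \text{ is essentially self-dual},\\
18-9\sqrt3=2.41\ldots & \text{if } d=3 \text{ and } \sigma \text{ is not essentially self-dual}.
\end{cases}
\end{align*}
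\end{theorem}

For $d=3$, computing the fourth moment of $|a_v(\pi)|$ would call for $L$-functions of products of four different representations for GL(3). We avoid these. The eigenvalue $a_v(\pi)$ is a sum of eigenvalues of Galois conjugates of $\sigma$. After sorting the conjugates into twist classes, we bound $|a_v(\pi)|^2$ by the constant $[E:F]^2$ plus a linear combination of adjoint eigenvalues. Takanashi's description~\cite{Ta26} of the fibres of the adjoint lift shows that this combination has small variance. When $\sigma$ is essentially self-dual, different twist classes can share a summand of their adjoint lifts, and we bound the third moment of $|a_v(\pi)|$ instead.

In degree three we can list all the densities above $1/2$.

\begin{theorem}\label{three}
Let $\pi\in\mathcal{A}_0(\GL_3(\A_F))$. If $\pi$ has no self-twist, then $\ud(Z(\pi))\le1/2$. Otherwise $\pi$ is induced from a Hecke character $\chi$ of a cyclic cubic extension $E/F$. Let $N\le\infty$ be the order of the group generated by the characters $\chi^s/\chi$ for $s\in{\rm Gal}(E/F)$. Then $Z(\pi)$ has natural density
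\begin{align*}
\frac23+\frac{2}{3N}\quad\text{if $N$ is finite and divisible by $3$},\qquad\quad \frac23\quad\text{otherwise}.
\end{align*}
\end{theorem}

The remaining cases of Theorem~\ref{main} hold with room to spare.

\begin{theorem}\label{four}
Suppose that $\pi\in\mathcal{A}_0(\GL_n(\A_F))$ has no self-twist and is not of solvable type. Then $\ld(S(\pi))$ is at least $1/4$ if $\pi$ is a tensor product from $\GL(2)\times\GL(2)$, at least $1/8$ if it is a tensor product from $\GL(2)\times\GL(3)$, at least $1/6$ if it is a twist of an Asai lift to $\GL(4)$, and at least $1/3$ if it is a twist of a symmetric cube lift to $\GL(4)$.
\end{theorem}

The use of poles of Rankin--Selberg $L$-functions and positivity to bound densities comes from Ramakrishnan~\cite{Ra94} and Walji~\cite{Wa14}. The preprints~\cite{Ga25,GST26,Ta26} are needed for Theorem~\ref{three} and its application to GL(6), and for the last case of Theorem~\ref{ind}. We also use Jiang's proof~\cite{Ji25} of Hypothesis~H, which takes the place of the bound towards the Ramanujan conjecture assumed in~\cite{Wa14}.

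Section~\ref{sL} collects what we need about $L$-functions and lifts. Theorem~\ref{ind} is proved in Section~\ref{sind}, and Theorems~\ref{three} and~\ref{four} in Section~\ref{slow}. Section~\ref{sex} treats solvable type, gives examples, and discusses the limits of the method. Theorem~\ref{main} is deduced in Section~\ref{smain}.

\section{$L$-functions and lifts for GL(2) and GL(3)}\label{sL}

\subsection{Mean values}
It will be convenient to average over prime powers $\q=v^m$, $m\ge1$, rather than over places. Put $N\q=Nv^m$, $\Lambda(\q)=\log Nv$ and $a_\q(\pi)=\tr A_v(\pi)^m$, and write $a(\pi)$ for the function $\q\mapsto a_\q(\pi)$. For a Hecke character $\chi$ we write $\chi$ in place of $a(\chi)$. The \textit{mean} of a function $\phi$ of prime powers is
\begin{align*}
M(\phi)=\lim_{x\to\infty}\frac1x\sum_{N\q\le x}\Lambda(\q)\phi(\q),
\end{align*}
if the limit exists. In each argument we discard a finite set $T$ of places, together with the places above them, outside which all the data are unramified and all the lifts have the expected Satake classes.

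For unitary $\pi$ we have $\overline{a_\q(\pi)}=\tr A_v(\pi)^{-m}$. Hence, whenever the adjoint lift exists,
\begin{align}\label{adj}
|a(\pi)|^2=1+a(\Ad\pi).
\end{align}

Call $\pi$ \textit{normalized} if its central character is trivial on $\R_{>0}$, embedded diagonally at the infinite places. A twist by some $|\det|^{it}$ achieves this without changing $|a(\pi)|$. Self-dual representations are normalized, and the property is preserved by Galois conjugation and base change.

\begin{lemma}\label{orth}
Let $\Pi$ and $\Pi'$ be normalized unitary cuspidal representations of any degrees over a number field. Then $M(a(\Pi)\overline{a(\Pi')})$ equals $1$ if $\Pi\simeq\Pi'$, and $0$ otherwise.
\end{lemma}

\begin{proof}
For ${\rm Re}(s)>1$, the series $\sum\Lambda(\q)a_\q(\Pi)\overline{a_\q(\Pi')}N\q^{-s}$ is minus the logarithmic derivative of $L^T(s,\Pi\times\widetilde{\Pi}')$. This $L$-function is holomorphic and non-zero on ${\rm Re}(s)\ge1$, apart from a simple pole at $s=1$ when $\Pi\simeq\Pi'$~\cite{JS81,Sh81}. Apply the Wiener--Ikehara theorem to the non-negative functions $|a(\Pi)+za(\Pi')|^2$ with $z^4=1$, and polarize.
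\end{proof}

The next lemma turns information about means into a density bound.

\begin{lemma}\label{dens}
Let $\pi\in\mathcal{A}_0(\GL_n(\A_F))$, let $\delta=\ld(S(\pi))$, and let $B,C\ge0$ be constants.
\begin{enumerate}
\item[(a)] If $|a(\pi)|^2\le B+W$ for a real function $W$ with $M(W^2)\le C$, then $1\le B\delta+\sqrt{C\delta}$.
\item[(b)] If $|a(\pi)|^3\le V$ for a function $V$ with $M(V)\le C$, then $1\le C^2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem 1.3 of~\cite{Ji25}, the series $\sum_v\sum_{m\ge2}|a_{v^m}(\pi)|^2Nv^{-ms}$ converges for $s>1-1/(n^2+1)$. So the higher prime powers contribute nothing to $M(|a(\pi)|^2)=1$, and
\begin{align}\label{mass}
\frac1x\sum_{v\in S(\pi),\ Nv\le x}|a_v(\pi)|^2\log Nv\longrightarrow1.
\end{align}
By the prime ideal theorem, $\delta$ is the limit inferior of $x^{-1}\sum_{v\in S(\pi),\, Nv\le x}\log Nv$. Let $x\to\infty$ along a sequence that realizes this limit.

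For (a), insert the bound for $|a_v(\pi)|^2$ in~\eqref{mass} and apply Cauchy--Schwarz to the terms involving $W$. Then extend the sum of $W^2$ to all prime powers, using positivity. For (b), H\"older's inequality gives $1\le\delta^{1/3}C^{2/3}$ in the same way.
\end{proof}

\subsection{Lifts}\label{lifts}
We use the following facts from Chapter 3 of~\cite{AC89}. Let $L'/L$ be cyclic of prime degree $p$, and let $\sigma$ be cuspidal of degree $d$ over $L$. The base change $\sigma_{L'}$ is cuspidal unless a character of ${\rm Gal}(L'/L)$ is a self-twist of $\sigma$. In that case $\sigma_{L'}$ is a sum of $p$ conjugate cuspidal representations of degree $d/p$, and $\sigma$ is induced from each of them. Two cuspidal representations with the same base change to $L'$ are twists of one another.

We call $\sigma$ \textit{strongly cuspidal} if its base change to every cyclic tower is cuspidal. Such a representation has no self-twist, and its base changes are again strongly cuspidal. A cuspidal representation of degree two or three is either strongly cuspidal or of solvable type, since it splits into characters at the first step where cuspidality is lost.

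For $\tau$ of degree two with central character $\omega$, put $\Ad\tau=\Sym^2\tau\otimes\omega^{-1}$, $A^3\tau=\Sym^3\tau\otimes\omega^{-1}$ and $A^4\tau=\Sym^4\tau\otimes\omega^{-2}$. Comparing Satake parameters gives
\begin{align}\label{cg}
a(\Ad\tau)^2=1+a(\Ad\tau)+a(A^4\tau).
\end{align}

\begin{thm}[Lifts from GL(2)]
Let $\tau$ and $\tau'$ be unitary cuspidal of degree two, and $\sigma$ unitary cuspidal of degree three, over a number field.
\begin{enumerate}
\item[(A1)] The lifts $\Ad\tau$, $A^3\tau$ and $A^4\tau$ are automorphic. They are all cuspidal unless $\tau$ corresponds to a dihedral, tetrahedral or octahedral representation of the Weil group~\cite{GJ78,KS02a,Ki03,KS02b}.
\item[(A2)] If $\Ad\tau\simeq\Ad\tau'$, then $\tau'$ is a twist of $\tau$~\cite[Theorem 4.1.2]{Ra00}.
\item[(A3)] If $\sigma$ is essentially self-dual, then it is a twist of the adjoint lift of a cuspidal representation of degree two~\cite{Ra14}.
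\item[(A4)] The product $\tau\boxtimes\sigma$ is automorphic~\cite{KS02a}. If $\tau$ is not dihedral and $\sigma$ is not a twist of $\Ad\tau$, then it is cuspidal~\cite{RW04}.
\end{enumerate}
\end{thm}

\begin{thm}[The adjoint lift from GL(3)]
Let $\sigma$ and $\sigma'$ be unitary cuspidal of degree three over a number field.
\begin{enumerate}
\item[(B1)] There is an isobaric sum $\Ad\sigma$ of unitary cuspidal representations, of total degree eight, with Satake class $\Ad(A_v(\sigma))$ for almost all $v$~\cite[Corollary 3.11]{GST26}.
\item[(B2)] Suppose that $\sigma$ is not induced from a character of any cubic extension. If $\sigma$ is essentially self-dual, then $\Ad\sigma$ has two cuspidal summands, of degrees $3$ and $5$. If not, then either $\Ad\sigma$ is cuspidal, or it is a sum of two self-dual cuspidal representations of degree $4$ with non-trivial central characters. In the last case some quadratic base change of $\sigma$ is induced from a cubic extension~\cite[Theorem 1.3]{Ga25}.
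\item[(B3)] If $\Ad\sigma\simeq\Ad\sigma'$, then $\sigma'$ is a twist of $\sigma$ or of $\widetilde\sigma$~\cite[Theorem A]{Ta26}.
\end{enumerate}
\end{thm}

\begin{lemma}\label{types}
A strongly cuspidal $\sigma$ of degree $d\in\{2,3\}$ has exactly one of the following types, and the type is unchanged by base change to a cyclic tower.
\begin{enumerate}
\item[(I)] $d=2$, and $\Ad\sigma$, $A^3\sigma$ and $A^4\sigma$ are strongly cuspidal.
\item[(II)] $d=3$, and $\sigma\simeq\Ad\tau\otimes\eta$ with $\tau$ of type {\rm I} and $\eta$ a Hecke character.
\item[(III)] $d=3$, $\sigma$ is not essentially self-dual, and $\Ad\sigma$ is strongly cuspidal.
\end{enumerate}
\end{lemma}

\begin{proof}
The exceptions in (A1) are of solvable type, so no base change of $\sigma$ is among them. This deals with $d=2$. If $d=3$ and $\sigma$ is essentially self-dual, apply (A3); the resulting $\tau$ is not of solvable type because $\sigma$ is not.

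Now suppose that $d=3$ and $\sigma$ is not essentially self-dual. A representation induced from a character of a cubic extension is of solvable type. So by (B2), the adjoint lift of a base change of $\sigma$ has shape $3+5$ if that base change is essentially self-dual, and is cuspidal otherwise. A base change of prime degree cannot turn a cuspidal representation into one of shape $3+5$. Hence the second alternative persists along any cyclic tower.
\end{proof}

\subsection{Twist equivalence}
We shall need to know that twist equivalence descends along cyclic towers.

\begin{lemma}\label{rigid}
Let $\sigma$ and $\sigma'$ be strongly cuspidal representations of the same type over $L$, and let $L'/L$ be a cyclic tower.
\begin{enumerate}
\item[(a)] In types {\rm I} and {\rm III}, if $\Ad\sigma'\simeq\Ad\sigma\otimes\chi$, then $\chi=1$.
\item[(b)] In types {\rm I} and {\rm III}, if $\Ad\sigma_{L'}\simeq\Ad\sigma'_{L'}$, then $\Ad\sigma\simeq\Ad\sigma'$.
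\item[(c)] In all types, if $\sigma'_{L'}$ is a twist of $\sigma_{L'}$, then $\sigma'$ is a twist of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both lifts are self-dual and neither has a self-twist, so $\chi^2=1$. In type I the central characters also give $\chi^3=1$. In type III we use an observation from Lemma 4.1 of~\cite{Ta26}. Suppose that $\chi(v)=-1$. Since $1$ is an eigenvalue of $A_v(\Ad\sigma')$, the number $-1$ is an eigenvalue of $A_v(\Ad\sigma)$. So $A_v(\sigma)$ has eigenvalues $\alpha,-\alpha,\beta$, and those of $A_v(\Ad\sigma)$ are
\begin{align*}
1,\ 1,\ -1,\ -1,\ \pm\alpha/\beta,\ \pm\beta/\alpha.
\end{align*}
This list is stable under negation. By strong multiplicity one $\Ad\sigma\simeq\Ad\sigma\otimes\chi$, and so $\chi=1$.

(b) By induction we may assume that $L'/L$ is cyclic of prime degree. The two adjoint lifts are then twists of one another, and (a) applies.

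(c) In type I, combine (b) with (A2). In type II, let $\sigma$ and $\sigma'$ be twists of $\Ad\tau$ and $\Ad\tau'$. By (a) over $L'$, and then (b), we have $\Ad\tau\simeq\Ad\tau'$. In type III, (b) and (B3) show that $\sigma'$ is a twist of $\sigma$ or of $\widetilde\sigma$. The second possibility would make $\sigma_{L'}$ essentially self-dual, contrary to Lemma~\ref{types}.
\end{proof}

\subsection{A triple product}
For type II we need the mean of a product of three eigenvalues for GL(3).

\begin{lemma}\label{triple}
Let $\tau$ be of type {\rm I} and let $\sigma_1,\sigma_2$ be of type {\rm II}, all normalized and defined over $L$. Then
\begin{align*}
M\big(a(\sigma_1)\overline{a(\sigma_2)}\,a(\Ad\tau)\big)
\end{align*}
equals $1$ if $\sigma_1\simeq\sigma_2$ and $\sigma_1$ is a twist of $\Ad\tau$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Put $\Pi_j=\tau\boxtimes\sigma_j$. By~\eqref{adj}, the mean in question is
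\begin{align}\label{diff}
M\big(a(\Pi_1)\overline{a(\Pi_2)}\big)-M\big(a(\sigma_1)\overline{a(\sigma_2)}\big).
\end{align}
If $\sigma_j\simeq\Ad\tau\otimes\eta_j$, then $\Pi_j\simeq(A^3\tau\otimes\eta_j)\boxplus(\tau\otimes\eta_j)$, and both summands are strongly cuspidal. If $\sigma_j$ is not a twist of $\Ad\tau$, then $\Pi_j$ is strongly cuspidal by (A4) and Lemma~\ref{rigid}(c). All these cuspidal representations are normalized, so Lemma~\ref{orth} applies.

If both $\sigma_j$ are twists of $\Ad\tau$, then~\eqref{diff} is $2-1$ when $\eta_1=\eta_2$, and $0$ otherwise. If exactly one of them is, then both terms vanish. If neither is, we must show that $\Pi_1\simeq\Pi_2$ implies $\sigma_1\simeq\sigma_2$.

Assume then that $\Pi_1\simeq\Pi_2$, and write $\sigma_j=\Ad\tau_j\otimes\eta_j$ and $\eta=\eta_1/\eta_2$. The central characters give $\eta^6=1$. Let $L'/L$ be the cyclic extension cut out by $\eta$. At almost every place of $L'$, the Satake classes $A$ of $\tau_{L'}$ and $B_j$ of $\Ad\tau_{j,L'}$ satisfy $A\otimes B_1\sim A\otimes B_2$. The numbers $\tr A$ and $\tr A^2$ cannot both vanish, so $\tr B_1=\tr B_2$ or $\tr B_1^2=\tr B_2^2$. As $\tr B_j^2=(\tr B_j)^2-2\,\tr B_j$, the second equality holds in either case. By~\eqref{cg}, the representations
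\begin{align*}
A^4\tau_1\boxplus\Ad\tau_2\quad\text{and}\quad A^4\tau_2\boxplus\Ad\tau_1
\end{align*}
therefore have the same Hecke eigenvalues over $L'$. The same reasoning applies to every power of the Satake classes, so they have the same traces at all prime powers. Pairing with $\Ad\tau_1$ and using Lemma~\ref{orth} gives $\Ad\tau_1\simeq\Ad\tau_2$ over $L'$, and hence over $L$ by Lemma~\ref{rigid}(b). Thus $\sigma_1\simeq\sigma_2\otimes\eta$ and $\Pi_2\simeq\Pi_2\otimes\eta$. Since $\Pi_2$ is strongly cuspidal, $\eta=1$.
\end{proof}

\section{Proof of Theorem~\ref{ind}}\label{sind}

Put $k=[E:F]$ and $\delta=\ld(S(\pi))$, so that $n=dk$. The representation $\sigma$ is strongly cuspidal, and after twisting we may assume that it is normalized. In type II we fix a normalized $\tau$ with $\sigma\simeq\Ad\tau\otimes\eta$.

\subsection{Sums over Galois conjugates}
Let $K$ be the normal closure of $E/F$, let $G={\rm Gal}(K/F)$, and let $\Omega$ be the set of $F$-embeddings $E\to K$. For $i\in\Omega$, let $E_i$ be the image of $E$ and let $\sigma_i$ be the transport of $\sigma$ to $E_i$. In type II define $\tau_i$ likewise.

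For a tuple $\mathbf i\in\Omega^h$, let $E_{\mathbf i}$ be the compositum of the corresponding fields. It is the fixed field of the stabilizer of $\mathbf i$ in $G$. Since each $E_j/F$ is a cyclic tower, so is $LE_j/L$ for any intermediate field $L$. Hence every inclusion among the fields $E_{\mathbf i}$, one of which is $K$, is a cyclic tower. We base change along these inclusions without altering the notation.

For each $v\notin T$ choose a place $u$ of $K$ above $v$. Given $\q=v^m$, let $J=J(\q)\subseteq\Omega$ be the set of fixed points of $\Fr_u^m$. For $\mathbf i\in J^h$, the place $w$ of $E_{\mathbf i}$ below $u$ has residue degree $f$ over $v$ dividing $m$, and we put $\q_{\mathbf i}=w^{m/f}$. This prime power has the same norm as $\q$. If $i$ is an entry of $\mathbf i$, the trace of $\sigma_i$ at $\q_i$ equals that of its base change at $\q_{\mathbf i}$, and likewise for any representation over the field of a subtuple. Setting $X_i=a_{\q_i}(\sigma_i)$, the definition of induction gives
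\begin{align}\label{sum}
a_\q(\pi)=\sum_{i\in J}X_i.
\end{align}

\begin{lemma}\label{orbit}
Let $R\subseteq\Omega^h$ be stable under $G$. For each $\mathbf i\in R$, let $\phi_{\mathbf i}$ be a function on the prime powers of $E_{\mathbf i}$ that has a mean, and suppose that $\phi_{g\mathbf i}(g\mathfrak r)=\phi_{\mathbf i}(\mathfrak r)$ for all $g\in G$ and all $\mathfrak r$. Then
\begin{align*}
\phi(\q)=\sum_{\mathbf i\in R\cap J^h}\phi_{\mathbf i}(\q_{\mathbf i})
\qquad\text{has mean}\qquad
M(\phi)=\sum_{\mathbf i\in G\backslash R}M(\phi_{\mathbf i}).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $R=G\mathbf i$ is a single orbit. Send $g\mathbf i$ to the place of $E_{\mathbf i}$ below $g^{-1}u$. This gives a bijection between the orbits of $\Fr_u$ on $R$ and the places $w\mid v$ of $E_{\mathbf i}$, under which the length of an orbit is the residue degree $f_w$. The points of that orbit are fixed by $\Fr_u^m$ exactly when $f_w\mid m$. As $f_w\log Nv=\log Nw$, we obtain
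\begin{align*}
\phi(v^m)\log Nv=\sum_{w\mid v,\ f_w\mid m}\phi_{\mathbf i}(w^{m/f_w})\log Nw.
\end{align*}
Now sum over $Nv^m\le x$.
\end{proof}

In particular, $M(\phi)$ is unchanged if we replace the family $(\phi_{\mathbf i})$ by another equivariant family with the same means.

\subsection{Twist classes}
Write $i\approx j$ if $\sigma_i$ and $\sigma_j$ are twists of one another over $K$. This equivalence relation is $G$-invariant and $G$ is transitive on $\Omega$. So there are $r$ classes of a common size $b$, with $k=rb$.

If $i\approx j$, Lemma~\ref{rigid}(c) provides a Hecke character $\chi_{ij}$ of $E_{ij}$ such that $\sigma_i\simeq\sigma_j\otimes\chi_{ij}$ over $E_{ij}$. It is unitary and normalized because its $d$th power is. It is unique because there are no self-twists. Uniqueness shows that the family $(\chi_{ij})$ is $G$-equivariant, and that $\chi_{ij}=\chi_{il}\chi_{jl}^{-1}$ over $E_{ijl}$ whenever $i\approx j\approx l$.

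For a class $D$ and a prime power $\q$, put
\begin{align*}
Q_D=\sum_{i,j\in D\cap J}\chi_{ij}(\q_{ij}).
\end{align*}
For any $l\in D\cap J$ we have $Q_D=|\sum_{i\in D\cap J}\chi_{il}(\q_{il})|^2$. Consequently
\begin{align}\label{QD}
0\le Q_D\le b^2,\qquad \Big|\sum_{i\in D\cap J}X_i\Big|^2=Q_D|X_l|^2.
\end{align}

By Lemma~\ref{orth}, the mean of $a(\sigma_i)\overline{a(\sigma_j)}$ over $E_{ij}$ is $M(\chi_{ij})$ if $i\approx j$, and is zero otherwise. Since $\pi$ is cuspidal,~\eqref{sum} and Lemma~\ref{orbit} give
\begin{align}\label{one}
M\Big(\sum_DQ_D\Big)=M(|a(\pi)|^2)=1.
\end{align}

\subsection{A variance bound}
Assume here that $\sigma$ is of type I or III, or that it is of type II and $r=1$. Put $e=1$ in type I, and $e=2$ in the other two cases.

Let $\theta_i=|a(\sigma_i)|^2-1$. The value $\theta_i(\q_i)=|X_i|^2-1$ is the same for all $i\in D\cap J$. Define the real function
\begin{align*}
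W(\q)=\sum_{i,j\in J,\ i\approx j}\chi_{ij}(\q_{ij})\,\theta_i(\q_i).
\end{align*}
Cauchy--Schwarz over the $r$ classes, together with~\eqref{sum} and~\eqref{QD}, yields
\begin{align}\label{major}
|a(\pi)|^2\le r\sum_D\Big|\sum_{i\in D\cap J}X_i\Big|^2=r\sum_DQ_D+rW\le k^2+rW.
\end{align}
We claim that
\begin{align}\label{var}
M(W^2)\le eb^2.
\end{align}

Expanding $W^2$ gives a sum as in Lemma~\ref{orbit}, indexed by the quadruples $(i,j,l,l')$ with $i\approx j$ and $l\approx l'$. The corresponding function on $E_{ijll'}$ is $\chi\theta_i\theta_l$, where $\chi=\chi_{ij}\chi_{ll'}$.

In types I and III we have $\theta_i=a(\Ad\sigma_i)$, and $\Ad\sigma_i$ is self-dual and strongly cuspidal. Call two classes \textit{linked} if their members have the same adjoint lift over $K$. By (A2) and (B3), each class is linked to at most $e$ classes, itself included. By Lemma~\ref{orth} and Lemma~\ref{rigid}(a) and (b), the mean $M(\chi\theta_i\theta_l)$ equals $M(\chi)$ if the classes of $i$ and $l$ are linked, and is zero otherwise. Lemma~\ref{orbit},~\eqref{QD} and~\eqref{one} now give
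\begin{align*}
M(W^2)=M\Big(\sum_{D,D'\text{ linked}}Q_DQ_{D'}\Big)\le eb^2M\Big(\sum_DQ_D\Big)=eb^2.
\end{align*}

In type II with $r=1$, equation~\eqref{cg} gives $\theta_l=\theta_i=a(\Ad\tau_i)+a(A^4\tau_i)$. Both lifts are self-dual and strongly cuspidal, so $M(\chi\theta_i\theta_l)=2M(\chi)$. Hence $M(W^2)=2M(Q_\Omega^2)\le2b^2$. This proves~\eqref{var}.

By~\eqref{major},~\eqref{var} and Lemma~\ref{dens}(a), the number $t=k\sqrt\delta$ satisfies
\begin{align*}
1\le t^2+\sqrt e\,t.
\end{align*}
Thus $t^2\ge(3-\sqrt5)/2$ if $e=1$, and $t^2\ge2-\sqrt3$ if $e=2$. Since $n^2\delta=d^2t^2$, we obtain $n^2\delta\ge6-2\sqrt5$ in type I, and $n^2\delta\ge18-9\sqrt3$ in the other two cases.

\subsection{A third moment bound}
It remains to treat type II with $r\ge2$. For $l\in J$ put $Y_l=a_{\q_l}(\Ad\tau_l)$, and let $U=\sum_{l\in J}Y_l$. By~\eqref{adj} the number $Y_l$ is real and at least $-1$, so $|X_l|=|Y_l|\le2+Y_l$. Therefore
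\begin{align}\label{cube}
|a(\pi)|^3\le|a(\pi)|^2(2k+U).
\end{align}
By Lemma~\ref{triple}, the mean of $a(\sigma_i)\overline{a(\sigma_j)}a(\Ad\tau_l)$ over $E_{ijl}$ vanishes unless $i\approx j\approx l$. In that case it equals the mean of $\chi_{ij}$ over $E_{ijl}$. Lemma~\ref{orbit} and~\eqref{one} then give
\begin{align*}
M(|a(\pi)|^2U)=M\Big(\sum_DQ_D\cdot\#(D\cap J)\Big)\le b.
\end{align*}
So the right-hand side of~\eqref{cube} has mean at most $2k+b\le5k/2$. By Lemma~\ref{dens}(b),
\begin{align*}
\delta\ge\frac{4}{25k^2}=\frac{36}{25n^2},
\end{align*}
and Theorem~\ref{ind} is proved.\qed

\section{Proof of Theorems~\ref{three} and~\ref{four}}\label{slow}

We repeatedly use the following consequence of positivity. If $\phi\ge0$ has a mean and takes the value $\lambda>0$ at every place in a set $Z$, then $\ud(Z)\le M(\phi)/\lambda$. Part (a) of the next lemma is the natural density version of two cases of Corollary 1.5 of~\cite{Wa14}.

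\begin{lemma}\label{two}
Let $\tau\in\mathcal{A}_0(\GL_2(\A_F))$.
\begin{enumerate}
\item[(a)] If $\Ad\tau$ and $A^4\tau$ are cuspidal, then $\ud(Z(\tau))\le1/3$ and $\ud(Z(\Ad\tau))\le1/2$.
\item[(b)] If $\tau$ has no self-twist, then $\ud(Z(\tau))\le3/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=a(\Ad\tau)$ and $z=a(A^4\tau)=y^2-y-1$. The real functions $1,y,z$ are orthonormal for $M$. On $Z(\tau)$ we have $y=-1$ and $z=1$, so the function $(1-y+z)^2$, of mean $3$, takes the value $9$. On $Z(\Ad\tau)$ we have $z=-1$, so the function $(1-z)^2$, of mean $2$, takes the value $4$.

(b) By (a) and (A1), we may assume that $\tau$ is tetrahedral or octahedral. Then $a_v(\tau)=0$ exactly when Frobenius has order two in $A_4$ or $S_4$. By the Chebotarev density theorem this occurs with density $1/4$ or $3/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By unitarity, the characteristic polynomial of $A_v(\pi)$ is
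\begin{align*}
X^3-a_v(\pi)X^2+\overline{a_v(\pi)}\,\omega_vX-\omega_v,\qquad\omega_v=\det A_v(\pi).
\end{align*}
So $v\in Z(\pi)$ if and only if $A_v(\pi)$ is a scalar multiple of ${\rm diag}\{1,\zeta,\zeta^2\}$, where $\zeta=e^{2\pi i/3}$.

Suppose first that $\pi$ has no self-twist. By (B2) there are four possibilities.

If $\pi$ is induced from a non-Galois cubic extension, then $|a_v(\pi)|=1$ whenever Frobenius is a transposition, and these places have density $1/2$.

If $\pi$ is a twist of $\Ad\tau$ and $\Ad\pi=\Ad\tau\boxplus A^4\tau$ has shape $3+5$, then Lemma~\ref{two}(a) applies.

If $\Ad\pi$ has a self-dual summand with central character $\varepsilon\ne1$, then $\varepsilon$ is quadratic. For $v\in Z(\pi)$ the eigenvalues of $A_v(\Ad\pi)$ are cube roots of unity, which forces $\varepsilon(v)=1$. So $Z(\pi)$ lies in a set of density $1/2$.

If $\Ad\pi$ is cuspidal, then $(1-a(\Ad\pi))^2$ has mean $2$ and takes the value $4$ on $Z(\pi)$. Thus $\ud(Z(\pi))\le1/2$ in every case.

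Now suppose that $\pi$ has a self-twist. It has order three, so $\pi$ is induced from a character $\chi$ of a cyclic cubic extension $E$. The inert places lie in $Z(\pi)$ and have density $2/3$. Let $s$ generate ${\rm Gal}(E/F)$, and consider the normalized characters $\mu_j=\chi^{s^j}/\chi$. A split place below $w$ lies in $Z(\pi)$ exactly when the point $(1:\mu_1(w):\mu_2(w))$ of the diagonal torus of ${\rm PGL}_3(\C)$ is one of
\begin{align}\label{pts}
(1:\zeta:\zeta^2),\qquad(1:\zeta^2:\zeta).
\end{align}

If $N=\infty$, then $\mu_1$ has infinite order, because $\mu_2=\mu_1\mu_1^s$. Its values are equidistributed on the circle by Lemma~\ref{orth} and Weyl's criterion, so the split places contribute density zero.

If $N$ is finite, the points $(1:\mu_1(w):\mu_2(w))$ are equidistributed in a subgroup $H$ of order $N$ that is stable under cyclic permutation of the coordinates. The fixed points of this permutation in the torus form a group of order three, consisting of the identity and the points~\eqref{pts}. The number of fixed points in $H$ is congruent to $N$ modulo $3$. So $H$ contains both points~\eqref{pts} if $3\mid N$, and neither of them otherwise. The split places contribute density $2/(3N)$ or $0$ accordingly.
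\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
If $\pi=\tau\boxtimes\sigma$, then neither factor has a self-twist, and $Z(\pi)=Z(\tau)\cup Z(\sigma)$ up to a finite set. Lemma~\ref{two}(b) and Theorem~\ref{three} give the lower bounds $1-3/8-3/8=1/4$ and $1-3/8-1/2=1/8$.

Suppose that $\pi$ is a twist of the Asai lift of $\tau\in\mathcal{A}_0(\GL_2(\A_L))$, where $L/F$ is quadratic with non-trivial automorphism $s$. Then $\pi_L$ is a twist of $\tau\boxtimes\tau^s$. As $\pi$ is not of solvable type, $\tau$ is of type I. By Lemma~\ref{two}(a), the places $w$ of $L$ with $a_w(\pi_L)\ne0$ have lower density at least $1/3$. Apart from a set of density zero, they lie in pairs above split places in $S(\pi)$. Hence $\ld(S(\pi))\ge1/6$.

Finally, suppose that $\pi$ is a twist of $\Sym^3\tau$. Again $\tau$ is of type I. Let $y$ and $z$ be as in the proof of Lemma~\ref{two}, and put $t=|a(\tau)|^2=1+y$. Then $|a(\pi)|^2=t(t-2)^2$, so the function
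\begin{align*}
P=t(t-2)^2(3-t)=(y+z)(2y-z-3)
\end{align*}
vanishes on $Z(\pi)$. Its mean is $2-1=1$. The maximum of $P$ for $t\ge0$ is attained at $t=(13-\sqrt{73})/8$ and is less than $3$. The higher prime powers have density zero, so $1\le3\,\ld(S(\pi))$.
\end{proof}

\section{Question~\ref{qu}: solvable type, examples and limitations}\label{sex}

If $\pi\in\mathcal{A}_0(\GL_n(\A_F))$ is of solvable type, then for almost all $v$ a power of $A_v(\pi)$ has eigenvalues of absolute value one. Hence $|a(\pi)|\le n$, and Lemma~\ref{dens}(a) with $W=0$ gives
\begin{align}\label{solv}
\ld(S(\pi))\ge\frac1{n^2}.
\end{align}
This is the argument of Section 5 of~\cite{Wa14}.

Equality holds for the examples of Serre~\cite{Se81}, whose automorphy was pointed out in~\cite{Wa14}. We check that they fall under case (a) of Theorem~\ref{main}. Choose an extension of $F$ with Galois group $(\Z/n\Z)^2$. Send its two generators to the classes in ${\rm PGL}_n(\C)$ of ${\rm diag}\{1,\xi,\dots,\xi^{n-1}\}$, where $\xi=e^{2\pi i/n}$, and of the cyclic shift matrix. By a theorem of Tate, this projective representation lifts to an irreducible Artin representation. The lift permutes the coordinate lines transitively, so it is induced from a character $\chi$ of a cyclic extension $E/F$ of degree $n$. Automorphic induction of $\chi$ gives a cuspidal $\pi$. Only the identity of $(\Z/n\Z)^2$ has a lift with non-zero trace, so $S(\pi)$ has density $1/n^2$.

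The order of magnitude in Theorem~\ref{ind} is also correct. Take $E$ and $\chi$ as above with $[E:F]=k$, and let $\sigma_0$ be strongly cuspidal of degree $d\in\{2,3\}$ over $F$. The Galois conjugates of $\sigma_{0,E}\otimes\chi$ are distinct, so this representation induces a cuspidal $\pi$ of degree $n=dk$. It satisfies $\ud(S(\pi))\le1/k^2=d^2/n^2$.

For a general $\pi$, the difficulty is that the sum in~\eqref{mass} might be carried by large eigenvalues at a set of places of density zero. The symmetric fourth power lift of a self-dual representation for GL(2) with trivial central character illustrates this. Its Hecke eigenvalue is $p(x)=x^4-3x^2+1$, where $x$ is the eigenvalue for GL(2). Let $\nu$ be the four-point Gauss quadrature measure for the Sato--Tate distribution. It is supported on the zeros of $p$, it has the Sato--Tate moments up to order seven, and its eighth moment is $13$ instead of $14$. Add a mass $R^{-8}/2$ at each of $\pm R$, and rescale to a probability measure. As $R\to\infty$, all moments of order at most nine tend to their Sato--Tate values, while the mass of $\{p=0\}$ tends to one. So no polynomial inequality involving only these moments can give a positive density of non-zero eigenvalues for this representation of degree five.

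\section{Proof of Theorem~\ref{main}}\label{smain}

If $\pi$ is of solvable type, the theorem is~\eqref{solv}. We therefore assume that it is not, and show that $\ld(S(\pi))\ge36/(25n^2)$.

In case (a), let $\pi$ be induced from $\sigma$. Suppose that $\sigma$ becomes a sum of characters over a cyclic tower $L/E$. The normal closure of $L/F$ is a cyclic tower, and over it $\pi$ becomes a sum of characters, which we have excluded. So $\sigma$ has degree two or three and is not of solvable type. Theorem~\ref{ind} gives the required bound.

In cases (b) and (c), suppose first that $\pi$ has a self-twist. Its order divides $n$, so $\pi$ has a self-twist of prime order $p\mid n$. Then $\pi$ is induced from a cyclic extension of degree $p$, and $n/p\le3$. This is case (a).

Now suppose that $\pi$ has no self-twist. By Theorem 1.1 of Asgari--Raghuram~\cite{AR11}, an essentially self-dual cuspidal representation for GL(4) is a tensor product from $\GL(2)\times\GL(2)$, an Asai lift, a transfer from ${\rm GSp}(4)$, or induced from a quadratic extension. The last of these has a self-twist. So in cases (b) and (c) the representation $\pi$ is one of those in Theorem~\ref{four}, and
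\begin{align*}
\ld(S(\pi))\ge\frac18>\frac{36}{25n^2}.
\end{align*}
This completes the proof.\qed

\end{document}
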